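\documentclass[10pt,twocolumn,aps,pra,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\openone}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newtheorem{result}{Result}
\newtheorem{obs}{Observation}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Every incompatible pair of binary measurements can be distilled,\\ but bound incompatibility exists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A filter placed in front of a single measurement device cannot increase its incompatibility. We determine what remains of this no-go theorem when arbitrarily many copies of the device are filtered jointly and queried adaptively. A device can be distilled into ideal Pauli $X$ and $Z$ measurements if and only if finitely many copies violate the noise--commutator inequality for joint measurements, and it then simulates every other device. Consequently, every incompatible pair of two-outcome measurements, in any finite dimension, is distillable without post-selection. One more outcome or setting allows bound incompatibility, which no number of copies and no filter can distill. We find the exact distillation threshold of Pauli measurements with arbitrary symmetric readout noise, and a qubit device whose incompatibility, quantified by a distance, cannot be increased at all. The results carry over to steering, and they imply that every channel able to distribute a CHSH violation has positive quantum capacity.
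\end{abstract}
\maketitle

\section{Introduction}
Quantum measurements are incompatible when no single measurement reproduces all of them~\cite{Review}. Both Bell nonlocality and steering require this property~\cite{Wolf,Uola}, and both are limited in practice by noisy detectors. One would therefore like to know which weakly incompatible devices can be converted into ideal ones.

Ku, Hsieh and Budroni~\cite{Ku} proved that a filter cannot increase the robustness or the weight of incompatibility of one device, and concluded that distillation would need several copies. Later work studied filters for steering~\cite{Hsieh} and for channels that preserve incompatibility~\cite{WuNoriKu}. Many copies are known to purify a single measurement~\cite{Linden,Kim} and certain steering assemblages~\cite{Nery}. To our knowledge, the many-copy problem for incompatibility has remained open.

Coding theory gives partial answers. Random CSS codes distill noisy $X$ and $Z$ measurements up to an error rate of $11\%$~\cite{ShorPreskill}, whereas incompatibility survives up to $14.6\%$. Very recently, all single-mode Gaussian channels that are not antidegradable were shown to have positive quantum capacity~\cite{Mele,Ahmed2}, and this was transferred to qubit channels through permutation-symmetric inputs~\cite{Ahmed1,Ahmed2}. These results allow a quantum decoder, which the user of a measurement device does not have. In the other direction, undistillable devices can be built from channels of zero capacity, such as those associated with bound entangled steerable states~\cite{Moroder}, but this does not locate the threshold.

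In this work, we characterize distillability for any number of copies, with joint filters and adaptive queries. For two binary measurements the answer is as simple as possible: distillability is equivalent to incompatibility. In every larger scenario this equivalence fails, already for a qubit. We prove a no-go theorem valid for arbitrarily many copies, and show that it is tight for noisy and lossy Pauli measurements. We then draw consequences for steering and quantum communication.

\section{Preliminary notions}
Devices act on finite-dimensional spaces and have finitely many settings and outcomes. A device is described by a measurement assemblage (MA) $\vec M=\{M_{a|x}\}$, with one POVM for each setting $x$. It is jointly measurable (JM) if all these POVMs are post-processings of one POVM, and incompatible otherwise. We identify a binary measurement with the observable $M_+-M_-$. Thus $(\eta X,\eta Z)$ denotes two Pauli measurements of visibility $\eta$. They are incompatible exactly when $\eta>1/\sqrt2$~\cite{Review}.

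For a real function $f$ of the outcome, let $M_x(f)=\sum_a f(a)M_{a|x}$. We say that $\vec M$ satisfies the \emph{noise inequality} if, for all $x,y$ and all real $f,g$,
\begin{equation}\label{eq:noise}
\begin{gathered}
T^\dagger T\le M_x(f^2)+M_y(g^2),\\
\text{where } T=M_x(f)+iM_y(g).
\end{gathered}
\end{equation}
Equivalently, the two noise operators $M_x(f^2)-M_x(f)^2$ and $M_y(g^2)-M_y(g)^2$ add up to at least $i[M_x(f),M_y(g)]$. This is a known necessary condition for joint measurability~\cite{Arthurs,Janssens}. It follows by applying the Kadison--Schwarz inequality to a joint POVM and the function $f(a)+ig(b)$.

\section{Filtering and wiring many copies of a device}
As in the resource theory of programmable measurements~\cite{Buscemi}, quantum operations are free until the requested setting $z$ is announced. Afterwards, one may only query the devices and process classical data. Without this rule, every MA would be free.

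An $n$-copy \emph{protocol} has two stages. First, a filter maps the input into the $n$ devices. It consists of completely positive (CP) maps $\EE_\lambda$ whose sum does not increase the trace. The label $\lambda$ is recorded and failed rounds are discarded. Any query made before $z$ is known can be absorbed into this stage.

Second, a \emph{wiring} depending on $z$ and $\lambda$ queries the devices and returns an outcome $c$. It may choose the settings and the order of the queries randomly and adaptively. A wiring has the form
\begin{equation}\label{eq:wiring}
W_{c|z}(\vec M)=\sum_{\mathbf a,\mathbf x}\pi(c,\mathbf x|\mathbf a,z)\bigotimes_{i=1}^n M_{a_i|x_i}.
\end{equation}
The coefficients $\pi\ge0$ do not depend on $\vec M$, and $W(\vec M)$ is an MA for every MA $\vec M$.

Post-selection makes the statistics nonlinear in the input state~\cite{Ku}. To isolate this effect, put $J=\sum_\lambda\EE_\lambda^\dagger(\id)$ and define, on the support of $J$, the \emph{effective MA}
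\begin{equation}\label{eq:eff}
N_{c|z}=J^{-1/2}\sum_\lambda\EE_\lambda^\dagger\big(W^\lambda_{c|z}(\vec M)\big)J^{-1/2}.
\end{equation}

\begin{obs}\label{obs:filter}
The post-selected statistics on $\rho$ are those of $\vec N$ on $J^{1/2}\rho J^{1/2}/\tr(J\rho)$, also when $\rho$ includes a reference system. Moreover, $\vec N$ is produced by a deterministic protocol using the same number of copies.
\end{obs}

Indeed, the maps $\widetilde\EE_\lambda=\EE_\lambda(J^{-1/2}\,\cdot\,J^{-1/2})$ sum to a channel on the support of $J$. The Kraus operators of $\EE_\lambda$ vanish on the kernel of $J$, so $\EE_\lambda=\widetilde\EE_\lambda(J^{1/2}\,\cdot\,J^{1/2})$. This is the argument of Ref.~\cite{Ku}, written with the normalization of Ref.~\cite{Uola}. For $n=1$ it gives their no-go theorem for any measure that is monotone under deterministic protocols.

We call $\vec M$ \emph{distillable} if, for every $\eta<1$, some protocol has the effective MA $(\eta X,\eta Z)$. An incompatible MA that is not distillable is \emph{bound incompatible}.

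\section{Incompatible binary pairs can always be distilled}
Our first result shows that the noise inequality is the only obstruction to distillation.

\begin{result}\label{R:char}
For any MA $\vec M$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\vec M$ is distillable.
\item[(ii)] Deterministic protocols on copies of $\vec M$ approximate every MA arbitrarily well.
\item[(iii)] The effective MA of some protocol is an incompatible pair of binary measurements.
\item[(iv)] Some wiring of finitely many copies of $\vec M$ violates the noise inequality.
\end{enumerate}
If the settings $x,y$ of $\vec M$ itself violate the inequality, then $\vec M$ is distilled by a deterministic protocol that queries all copies with $x$ to measure $X$, and all copies with $y$ to measure $Z$.
\end{result}

The proof is in Appendices A and B. Its main part is the implication (iv)$\Rightarrow$(i), which has three steps. First, on symmetric states of many copies, the sums of $f$ and of $g$ become noisy measurements of two conjugate quadratures. A violation of Eq.~\eqref{eq:noise} means that their noise is too small for a joint measurement. Second, Hardy's uncertainty principle then provides two vectors that one setting distinguishes, but that become almost identical when a test made with the other setting succeeds. They define a qubit whose $Z$ readout fails much less often than its $X$ readout succeeds. Third, a repetition code makes both readouts reliable.

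We take the passage to a bosonic mode, and the idea of exploiting rare events there, from Refs.~\cite{Ahmed1,Ahmed2}. The proof in Ref.~\cite{Ahmed2} lets the receiver project onto a squeezed vacuum, which is a collective quantum measurement. The second and third steps allow us to work with the two given measurements alone.

Taking $n=1$ in condition (iii), and using Lemma~\ref{L:chsh} in Appendix B, we obtain a complete solution of the smallest scenario.

\begin{result}\label{R:binary}
Two binary measurements in any finite dimension are distillable if and only if they are incompatible. Neither post-selection nor adaptivity is needed.
\end{result}

The ``only if'' part is a special case of Result~\ref{R:nogo} below. In particular, $(\eta X,\eta Z)$ is distillable for all $\eta>1/\sqrt2$, that is, for all error rates below $(2-\sqrt2)/4\approx14.6\%$. By (ii), enough copies of any incompatible binary pair can replace any device, whatever its dimension and its number of settings.

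\section{Bound incompatibility cannot be distilled from any number of copies}
Joint measurability means that the measurements have commuting dilations. We relax this by asking that the commutators vanish only after compression to the physical space. An MA $\vec M$ is \emph{weakly compatible} if there are an isometry $V$ and two MAs $\vec P,\vec Q$ on its target space such that, for all $a,b,x,y$,
\begin{equation}\label{eq:wc}
\begin{gathered}
V^\dagger P_{a|x}V=V^\dagger Q_{a|x}V=M_{a|x},\\
V^\dagger[P_{a|x},Q_{b|y}]V=0 .
\end{gathered}
\end{equation}
Every JM assemblage is weakly compatible, by a Naimark dilation of its joint POVM. The definition is an operator analog of macroscopic locality, which is also preserved by wirings~\cite{NW}. Related second-moment conditions have recently been used to prove that channel capacities vanish~\cite{ZhuWang,Hirche,Wu}.

\begin{result}\label{R:nogo}
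Every protocol acting on weakly compatible devices, identical or not, has a weakly compatible effective MA. Every weakly compatible MA satisfies the noise inequality. Hence, no number of such devices and no filter can produce an incompatible pair of binary measurements.
\end{result}

The proof is given in Appendix C. Results~\ref{R:char} and~\ref{R:nogo} meet exactly for a standard model of imperfect detectors.

Let $S_x$ be Hermitian operators with $S_x^2=\id$. On setting $x$, the device measures $S_x$, obtains $s=\pm1$, and reports $sw$. Here $w$ is an independent real random variable with a finitely supported distribution $p_x$. Thus
\begin{equation}\label{eq:readout}
M_{a|x}=\sum_{s=\pm1}p_x(sa)\,\frac{\id+sS_x}{2}.
\end{equation}
This covers outcome flips, losses and outcomes of varying reliability. Omitting terms with zero denominator, define
\begin{equation}
\kappa_x=\sum_{w>0}\frac{[p_x(w)-p_x(-w)]^2}{p_x(w)+p_x(-w)} .
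\end{equation}
A detector with efficiency $\gamma$ and visibility $\eta$ has $p(0)=1-\gamma$ and $p(\pm1)=\gamma(1\pm\eta)/2$, so that $\kappa=\gamma\eta^2$.

\begin{result}\label{R:threshold}
If $\kappa_x+\kappa_y\le1$ for all $x\ne y$, the MA~\eqref{eq:readout} is weakly compatible. If $\kappa_x+\kappa_y>1$ for two anticommuting observables $S_x,S_y$, it is distillable. For pairwise anticommuting observables it is therefore distillable if and only if
\begin{equation}
\max_{x\ne y}\,(\kappa_x+\kappa_y)>1 .
\end{equation}
\end{result}

We prove this in Appendix D. Two examples show that bound incompatibility appears as soon as one leaves the scenario of Result~\ref{R:binary}.

First, take $m\ge3$ anticommuting observables in dimension $d$, with visibility $\eta$ and no loss. A joint POVM $\{G_{\mathbf s}\}$ would give $\eta md=\sum_{\mathbf s}\tr(G_{\mathbf s}\sum_xs_xS_x)\le\sqrt m\,d$. The device is thus bound incompatible for
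\begin{equation}
1/\sqrt m<\eta\le1/\sqrt2 .
\end{equation}
For $m=3$, these are the Pauli measurements behind a depolarizing channel. The quantum capacity of that channel is undecided for $2/3<\eta\le1/\sqrt2$~\cite{Ahmed2}. For large $m$, the example shows that bound incompatibility can be arbitrarily robust against random noise.

Second, take a $Z$ measurement with efficiency $\gamma$ and no flips, together with $\eta X$. Let $B'$ be a binary observable jointly measurable with the lossy $Z$, through a POVM $\{G_{ab}\}$. For $a=\pm1$, the effects $G_{ab}$ lie below a rank-one diagonal operator, so they are diagonal. Therefore
\begin{equation}\label{eq:lossy}
\tfrac12\tr(XB')=\tfrac12\tr[X(G_{0+}-G_{0-})]\le1-\gamma .
\end{equation}
This qubit device, with just two settings, is bound incompatible for
\begin{equation}
1-\gamma<\eta\le\sqrt{1-\gamma}.
\end{equation}

Undistillability alone does not exclude a small gain from many copies. For one member of the second family we can exclude any gain. For a pair consisting of a POVM $M$ and a binary observable $B$, let
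\begin{equation}
\Delta(M,B)=\min\{\|B-B'\| : (M,B')\text{ is JM}\}.
\end{equation}
This is the smallest worst-case error in $B$ when $M$ is measured exactly. It vanishes precisely on JM pairs.

\begin{result}\label{R:extremal}
Every weakly compatible pair has $\Delta\le1/4$. The pair formed by the lossy $Z$ with $\gamma=3/4$ and $B=X/2$ is weakly compatible and has $\Delta=1/4$. Hence no protocol, on any number of its copies, yields a pair with larger $\Delta$.
\end{result}

Appendix E contains the proof. For this device and this measure, the conclusion of Ref.~\cite{Ku} holds with no restriction on the number of copies.

\section{Extension to steering and quantum communication}
A state assemblage can be written as $\sigma_{a|x}=\rho^{1/2}B_{a|x}\rho^{1/2}$, where $\rho$ is the reduced state of the trusted party and $\vec B$ is the MA of steering-equivalent observables on its support~\cite{Uola}. In the one-way setting of Refs.~\cite{Gallego,Nery}, the trusted party filters $n$ copies and sends the result to the untrusted party, who applies a wiring. We call $\vec\sigma$ distillable if, for every $\eta<1$, this can produce $\{(\id\pm\eta X)/4,(\id\pm\eta Z)/4\}$ with nonzero probability.

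\begin{result}\label{R:ext}
(a) A state assemblage is distillable if and only if its steering-equivalent observables are. In particular, all steerable assemblages with two binary settings are distillable, and bound steering exists for a qubit.

(b) If a finite-dimensional channel $\Lambda$ makes $\Lambda^\dagger(\vec M)$ distillable for some MA $\vec M$, its quantum capacity is positive. This holds whenever some state $(\mathrm{id}\otimes\Lambda)(\rho)$ violates the CHSH inequality.

(c) Every finite-dimensional state that violates the CHSH inequality has positive one-way distillable entanglement, in both directions.
\end{result}

These statements are proved in Appendix F. For the depolarizing channel and for independent bit and phase flips, part (b) returns the error thresholds $0.2197$ and $0.1464$ found in Ref.~\cite{Ahmed2}. It applies equally to channels of any finite dimension. Part (c) strengthens Masanes' theorem that CHSH violation implies distillability with two-way communication~\cite{Masanes}.

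\section{Conclusions and outlook}
The single-copy no-go theorem of Ref.~\cite{Ku} treats all incompatible devices alike. Many copies split them into two classes. Devices of the first class simulate every other device, and this class contains all incompatible binary pairs. Devices of the second class never yield an incompatible binary pair, even with joint filters and adaptive queries. For Pauli measurements with symmetric readout noise, we located the boundary exactly.

Three questions are left open. First, our protocol relies on a density argument and gives no bound on the number of copies, which may be very large near the threshold. Second, for general devices condition (iv) involves arbitrarily many copies, and we do not know a single-copy test that is both necessary and sufficient. Third, we do not know whether two bound incompatible devices can be distillable together. By Result~\ref{R:nogo}, at least one of them would have to fail weak compatibility.

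\onecolumngrid

\section*{Appendix A: Distillation from a violation of the noise inequality}
We use the $L^2$ form of Hardy's uncertainty principle~\cite{Hardy,CP}. Let $q$ and $\tilde p$ be position and momentum on $L^2(\mathbb R)$, with $[q,\tilde p]=i$. If a vector lies in the domains of both $e^{sq^2}$ and $e^{s'\tilde p^2}$, where $s,s'>0$ and $ss'>1/4$, then it is zero.

\begin{lemma}\label{L:tests}
Suppose that the settings $x,y$ of an MA on $\HH$ violate Eq.~\eqref{eq:noise}. For every $\eps>0$ there are $n$, vectors $\Omega,\Phi\in\HH^{\otimes n}$ with $\|\Omega\|=1$, and effects $E,F$ such that
\begin{equation}\label{eq:four}
\bra\Omega\id-E\ket\Omega<\eps,\qquad
\bra\Omega\id-F\ket\Omega<\eps,\qquad
\bra{\Phi-\Omega}E\ket{\Phi-\Omega}<\eps,\qquad
\bra\Phi F\ket\Phi<\eps .
\end{equation}
The test $E$ is a post-processing of setting $x$ on all copies, and the test $F$ is a post-processing of setting $y$ on all copies. The vector $\Phi$ is not normalized.
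\end{lemma}

\noindent\emph{Proof.---}\emph{Step 1: parameters.} Choose $f,g$ and a unit vector $\psi$ with $\|T\psi\|^2>\bra\psi M_x(f^2)+M_y(g^2)\ket\psi$. Adding a real constant to $f$ or $g$ changes both sides by the same amount. We may thus assume that $f$ and $g$ have mean zero in $\psi$. Then $\chi=T\psi/\|T\psi\|$ is orthogonal to $\psi$. Put
\begin{equation}
\alpha=\bra\chi M_x(f)\ket\psi,\quad
\beta=\bra\chi M_y(g)\ket\psi,\quad
\nu_x=\bra\psi M_x(f^2)\ket\psi-|\alpha|^2,\quad
\nu_y=\bra\psi M_y(g^2)\ket\psi-|\beta|^2 .
\end{equation}
We have $\nu_x\ge0$ because $M_x(f)^2\le M_x(f^2)$, and likewise $\nu_y\ge0$. With $\mu=-2\,\mathrm{Im}(\bar\alpha\beta)$ we get $\|T\psi\|^2=|\alpha+i\beta|^2=|\alpha|^2+|\beta|^2+\mu$. The violation therefore reads
\begin{equation}\label{eq:gap}
\nu_x+\nu_y<\mu .
\end{equation}

\emph{Step 2: the limit of many copies.} On one bosonic mode, define $q=\alpha\hat a^\dagger+\bar\alpha\hat a$ and $p=\beta\hat a^\dagger+\bar\beta\hat a$. Then $[q,p]=-i\mu$, so $q$ and $\tilde p=-p/\mu$ are unitarily equivalent to position and momentum. For $\zeta\in\mathbb C$, let
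\begin{equation}
e(\zeta)=e^{\zeta\hat a^\dagger}\ket{\mathrm{vac}},\qquad e_n(\zeta)=\big(\psi+\zeta\chi/\sqrt n\big)^{\otimes n}.
\end{equation}
Query $n$ copies with setting $x$ and form $\xi=n^{-1/2}\sum_if(a_i)$. The operator whose expectation gives the mean of $e^{it\xi}$ is $C_n(t)^{\otimes n}$, where
\begin{equation}
C_n(t)=\sum_ae^{itf(a)/\sqrt n}M_{a|x}=\id+\frac{it}{\sqrt n}M_x(f)-\frac{t^2}{2n}M_x(f^2)+O(n^{-3/2}).
\end{equation}
Since $\braket{\psi|\chi}=0$ and $f$ has mean zero,
\begin{align}
\bra{e_n(\zeta')}C_n(t)^{\otimes n}\ket{e_n(\zeta)}
&=\Big(1+\frac1n\Big[\bar\zeta'\zeta+it(\bar\zeta'\alpha+\zeta\bar\alpha)-\frac{t^2}{2}(|\alpha|^2+\nu_x)\Big]+O(n^{-3/2})\Big)^n\nonumber\\
&\longrightarrow e^{-\nu_xt^2/2}\bra{e(\zeta')}e^{itq}\ket{e(\zeta)}.\label{eq:clt}
\end{align}
The last line uses $e^{itq}=e^{it\alpha\hat a^\dagger}e^{it\bar\alpha\hat a}e^{-t^2|\alpha|^2/2}$.

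Fix a continuous function $h:\mathbb R\to[0,1]$ that equals $1$ on $[-L,L]$ and $0$ outside $[-L-1,L+1]$. Let $E_n$ be the effect of the test that accepts with probability $h(\xi)$. Define $F_n$ in the same way from $y$ and $g$. With $\mathsf g$ a standard normal variable, set
\begin{equation}
E_\infty=\mathbb E\,h(q+\sqrt{\nu_x}\,\mathsf g),\qquad F_\infty=\mathbb E\,h(p+\sqrt{\nu_y}\,\mathsf g).
\end{equation}
For a finite sum $\Psi=\sum_jc_je(\zeta_j)$, write $\Psi_n=\sum_jc_je_n(\zeta_j)$. The distribution of $\xi$ in $\Psi_n$ is a finite positive measure. By Eq.~\eqref{eq:clt}, its characteristic function converges pointwise to that of $q+\sqrt{\nu_x}\,\mathsf g$ in $\Psi$. L\'evy's continuity theorem, applied to both settings, gives
\begin{equation}\label{eq:levy}
\bra{\Psi_n}E_n\ket{\Psi_n}\to\bra\Psi E_\infty\ket\Psi,\qquad
\bra{\Psi_n}F_n\ket{\Psi_n}\to\bra\Psi F_\infty\ket\Psi .
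\end{equation}
Choose $L$ so large that the vacuum expectations of $E_\infty$ and $F_\infty$ exceed $1-\eps$.

\emph{Step 3: Hardy's principle.} By Eq.~\eqref{eq:gap}, there are $\nu_x'>\nu_x$ and $\nu_y'>\nu_y$ with $\nu_x'+\nu_y'<\mu$. The operator $E_\infty$ is a function of $q$ with values in $[0,1]$. For $|q|>L+1$ it is at most $e^{-(|q|-L-1)^2/2\nu_x}$, or zero if $\nu_x=0$. The same holds for $F_\infty$ as a function of $p$. Hence, for some constant $C$,
\begin{equation}
\sqrt{E_\infty}\le Ce^{-q^2/4\nu_x'},\qquad \sqrt{F_\infty}\le Ce^{-\mu^2\tilde p^2/4\nu_y'},\qquad
\frac{1}{4\nu_x'}\cdot\frac{\mu^2}{4\nu_y'}>\frac{(\nu_x'+\nu_y')^2}{16\nu_x'\nu_y'}\ge\frac14 .
\end{equation}
By Hardy's principle, the ranges of $\sqrt{E_\infty}$ and $\sqrt{F_\infty}$ intersect only in zero.

Consider the bounded map $\Psi\mapsto(\sqrt{E_\infty}\Psi,\sqrt{F_\infty}\Psi)$. If $(u,v)$ is orthogonal to its range, then $\sqrt{E_\infty}u=-\sqrt{F_\infty}v$, and so $\sqrt{E_\infty}u=0$. Every such $(u,v)$ is thus orthogonal to $(\sqrt{E_\infty}e(0),0)$, which must then lie in the closure of the range. The vectors $e(\zeta)$ span a dense subspace, so some finite sum $\Psi$ satisfies
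\begin{equation}
\big\|\sqrt{E_\infty}\,(\Psi-e(0))\big\|^2<\eps,\qquad\big\|\sqrt{F_\infty}\,\Psi\big\|^2<\eps .
\end{equation}
Apply Eq.~\eqref{eq:levy} to $e(0)$, $\Psi-e(0)$ and $\Psi$. For large $n$, Eq.~\eqref{eq:four} holds with $\Omega=\psi^{\otimes n}$, $\Phi=\Psi_n$, $E=E_n$ and $F=F_n$.\hfill$\square$

\begin{lemma}\label{L:amp}
Suppose that Eq.~\eqref{eq:four} holds with $\eps\le1/3$. Then a deterministic protocol produces $(\eta_XX,\eta_ZZ)$ with
\begin{equation}
\eta_X\ge1-e^{-1/(2\sqrt\eps)}-\sqrt\eps,\qquad\eta_Z\ge1-8\sqrt\eps .
\end{equation}
It uses only the test $E$ to measure $X$, and only the test $F$ to measure $Z$.
\end{lemma}

\noindent\emph{Proof.---}\emph{Step 1: an intermediate qubit device.} Let $K=\sqrt\delta\,(\ket\Omega\!\bra0+\ket\Phi\!\bra1)$. For small $\delta>0$ we have $K^\dagger K\le\id$, and $R=(\id-K^\dagger K)^{1/2}=\id+O(\delta)$. Fix $\delta\le1/2$ so small that, in addition, $|\bra0R\ket1|^2\le\eps\delta$.

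Apply to a qubit the following instrument with three branches. In the branch ``pass'', the Kraus operator $K$ sends it into the devices. The branches $j=0,1$ have effects $R\ket j\!\bra jR$ and load the devices with an arbitrary fixed state. The three effects sum to $\id$, so nothing is discarded.

For the $Z$ readout, report $(-1)^j$ in branch $j$. In the branch ``pass'', report $+1$ if the test $F$ accepts and $-1$ otherwise. On the inputs $\ket0$ and $\ket1$, the error probabilities are
\begin{equation}
\delta\bra\Omega\id-F\ket\Omega+|\bra1R\ket0|^2\le2\eps\delta,\qquad
\delta\bra\Phi F\ket\Phi+|\bra0R\ket1|^2\le2\eps\delta .
\end{equation}
With $\ket\pm=(\ket0\pm\ket1)/\sqrt2$, the resulting observable $\widetilde Z$ therefore obeys
\begin{equation}\label{eq:Z}
\mathrm{Re}\bra+\widetilde Z\ket-=\tfrac12\big(\bra0\widetilde Z\ket0-\bra1\widetilde Z\ket1\big)\ge1-4\eps\delta .
\end{equation}
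For the $X$ readout, declare a click if the branch is ``pass'' and the test $E$ accepts. The click effect $D=K^\dagger EK$ satisfies
\begin{equation}\label{eq:X}
\bra-D\ket-=\tfrac\delta2\bra{\Phi-\Omega}E\ket{\Phi-\Omega}\le\tfrac{\eps\delta}2,\qquad
\bra+D\ket+=\tr D-\bra-D\ket-\ge\delta(1-\eps)-\tfrac{\eps\delta}2\ge\tfrac\delta2 .
\end{equation}

\emph{Step 2: a repetition code.} Choose an integer $k$ with $\eps^{-1/2}\le k\delta\le2\eps^{-1/2}$. Encode $\ket+\mapsto\ket+^{\otimes k}$ and $\ket-\mapsto e^{i\theta}\ket-^{\otimes k}$, where $\theta$ makes $e^{i\theta}\bra+\widetilde Z\ket-^k$ positive. Send each of the $k$ qubits into an intermediate device.

To measure $Z$, report the product of the $k$ $Z$ readouts. To measure $X$, report $+1$ if at least one device clicks and $-1$ otherwise. By Eqs.~\eqref{eq:Z} and~\eqref{eq:X}, the corresponding qubit observables $Z_L,X_L$ satisfy
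\begin{align}
\eta_Z&:=\tfrac12\tr(ZZ_L)=|\bra+\widetilde Z\ket-|^k\ge1-4k\eps\delta,\\
\eta_X&:=\tfrac12\tr(XX_L)=(1-\bra-D\ket-)^k-(1-\bra+D\ket+)^k\ge1-\tfrac12k\eps\delta-e^{-k\delta/2}.
\end{align}
These give the claimed bounds. Finally, apply a uniformly random, recorded Pauli operator before the encoding, and flip the outcome if it anticommutes with the requested observable. This turns $(X_L,Z_L)$ into $(\eta_XX,\eta_ZZ)$.\hfill$\square$

\section*{Appendix B: Proof of Results 1 and 2}
\begin{lemma}\label{L:chsh}
Every incompatible pair of binary observables $A,B$ violates the noise inequality.
\end{lemma}

\noindent\emph{Proof.---}Wolf, Perez-Garcia and Fernandez~\cite{Wolf} proved that every such pair can violate the CHSH inequality. That is, there are finite-dimensional binary observables $C_0,C_1$ with
\begin{equation}
\|A\otimes(C_0+C_1)+B\otimes(C_0-C_1)\|>2 .
\end{equation}
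By convexity we may take $C_0^2=C_1^2=\id$. By Jordan's lemma we may restrict to an irreducible block of dimension at most two. A one-dimensional block gives $2\|A\|$ or $2\|B\|$, which is at most $2$. In a two-dimensional block, a suitable basis gives $C_{0,1}=X\cos\theta\pm Y\sin\theta$, and the norm equals $2\|A\cos\theta+iB\sin\theta\|$. For $f(a)=a\cos\theta$ and $g(b)=b\sin\theta$ we thus have $\|T\|>1$, while the right-hand side of Eq.~\eqref{eq:noise} is $\id$.\hfill$\square$\\

We now prove the implications of Result~\ref{R:char}.

\emph{(iv)$\Rightarrow$(i).} Regard the wiring as a single device, and apply Lemmas~\ref{L:tests} and~\ref{L:amp} with $\eps$ small. Random outcome flips lower both visibilities to the required value $\eta$. The same lemmas give the last sentence of Result~\ref{R:char}. Together with Lemma~\ref{L:chsh}, that sentence proves the ``if'' part of Result~\ref{R:binary}.

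\emph{(i)$\Rightarrow$(ii).} We use the delayed-choice method of measurement-based computation~\cite{RB,Fowler}. Let $\mathsf T=\mathrm{diag}(1,e^{i\pi/4})$ and $\mathsf S=\mathsf T^2$. Any target MA is approximated by one circuit of Clifford and $\mathsf T$ gates, followed by a computational-basis readout, in which a program register holds the bit string $\ket z$.

Before $z$ is known, run this circuit with the program $\ket{0\dots0}$. After each $\mathsf T$ gate, apply a CNOT from that qubit to a fresh qubit in the state $\ket0$. Store the fresh qubit in an ideal device that can measure $X$ or $Y$, which is unitarily equivalent to $(X,Z)$. Record the final readout.

Once $z$ is known, query the stored qubits in circuit order. Nothing else acts on them, so the statistics are the same as if each had been measured right after its CNOT. In that description, the state always equals the state of the intended circuit up to a known Pauli operator. This holds initially, when the operator flips the bits of $z$, and Clifford gates preserve it. At a $\mathsf T$ gate,
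\begin{equation}
\mathsf TX^uZ^v\propto\mathsf S^uX^uZ^v\mathsf T,\qquad u,v\in\{0,1\}.
\end{equation}
Measuring the stored qubit in $X$ applies $\id$ or $Z$ to the data, and measuring it in $Y$ applies $\mathsf S^{\pm1}$. Choosing $X$ for $u=0$ and $Y$ for $u=1$ therefore leaves a known Pauli operator. At the end, flip the recorded bits accordingly.

Only finitely many ideal devices are used. By (i) and Observation~\ref{obs:filter}, each can be approximated arbitrarily well by a deterministic protocol.

\emph{(ii)$\Rightarrow$(iii).} The JM pairs form a closed set, so a sufficiently good approximation of $(X,Z)$ is incompatible.

\emph{(iii)$\Rightarrow$(iv).} Suppose that every wiring satisfies the noise inequality, and consider any protocol. Fix output settings $z,z'$ and functions $f,g$, and let $T_\lambda=W^\lambda_z(f)+iW^\lambda_{z'}(g)$. The map $\Theta(\bigoplus_\lambda O_\lambda)=\sum_\lambda\widetilde\EE_\lambda^\dagger(O_\lambda)$ is unital and CP. For the effective MA, $T=N_z(f)+iN_{z'}(g)$ equals $\Theta(\bigoplus_\lambda T_\lambda)$. The Kadison--Schwarz inequality gives
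\begin{equation}
T^\dagger T\le\Theta\Big(\bigoplus_\lambda T_\lambda^\dagger T_\lambda\Big)\le N_z(f^2)+N_{z'}(g^2).
\end{equation}
By Lemma~\ref{L:chsh}, $\vec N$ is not an incompatible binary pair.\hfill$\square$

\section*{Appendix C: Proof of Result 3}
\noindent\emph{Proof.---}Let $(V_i,\vec P^i,\vec Q^i)$ satisfy Eq.~\eqref{eq:wc} for the $i$th device, and put $V=\bigotimes_iV_i$. For arbitrary strings of settings and outcomes,
\begin{equation}
V^\dagger\Big(\bigotimes_iP^i_{a_i|x_i}\Big)\Big(\bigotimes_iQ^i_{b_i|y_i}\Big)V
=\bigotimes_iV_i^\dagger P^i_{a_i|x_i}Q^i_{b_i|y_i}V_i
=V^\dagger\Big(\bigotimes_iQ^i_{b_i|y_i}\Big)\Big(\bigotimes_iP^i_{a_i|x_i}\Big)V .
\end{equation}
Let $W^\lambda(\vec P)$ and $W^\lambda(\vec Q)$ be the MAs obtained by applying the wiring to the dilations. By Eq.~\eqref{eq:wiring} and bilinearity, $V^\dagger[W^\lambda_{c|z}(\vec P),W^\lambda_{c'|z'}(\vec Q)]V=0$. Both MAs compress to $W^\lambda(\vec M)$. If $K_{\lambda j}$ are Kraus operators of $\widetilde\EE_\lambda$, define
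\begin{equation}
V'=\sum_{\lambda,j}VK_{\lambda j}\otimes\ket{\lambda j},\qquad
P'_{c|z}=\sum_{\lambda,j}W^\lambda_{c|z}(\vec P)\otimes\ket{\lambda j}\!\bra{\lambda j},
\end{equation}
and define $\vec Q'$ likewise. Then $V'$ is an isometry, and $(V',\vec P',\vec Q')$ satisfies Eq.~\eqref{eq:wc} for the effective MA.

Next, let $(V,\vec P,\vec Q)$ satisfy Eq.~\eqref{eq:wc} for $\vec M$, and put $T'=P_x(f)+iQ_y(g)$. Then $T=V^\dagger T'V$. Using $VV^\dagger\le\id$ and the vanishing of the compressed commutator,
\begin{equation}
T^\dagger T\le V^\dagger T'^\dagger T'V=V^\dagger\big[P_x(f)^2+Q_y(g)^2\big]V\le V^\dagger\big[P_x(f^2)+Q_y(g^2)\big]V=M_x(f^2)+M_y(g^2).
\end{equation}
The last claim follows from Lemma~\ref{L:chsh}.\hfill$\square$

\section*{Appendix D: Proof of Result 4}
\noindent\emph{Proof.---}Let $L^2(p_x)$ be the space of real functions on the support of $p_x$, with $\langle h,h'\rangle=\sum_wp_x(w)h(w)h'(w)$. Define the odd function
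\begin{equation}
f_x(w)=\frac{p_x(w)-p_x(-w)}{p_x(w)+p_x(-w)} .
\end{equation}
Pairing $w$ with $-w$ shows that
\begin{equation}\label{eq:odd}
\langle h,f_x\rangle=\langle h,1\rangle\quad\text{for every odd }h,\qquad\langle f_x,f_x\rangle=\langle f_x,1\rangle=\kappa_x .
\end{equation}

\emph{Distillability.} Equation~\eqref{eq:readout} gives $M_x(f_x)=\kappa_xS_x$ and $M_x(f_x^2)=\kappa_x\id$. If $S_x$ and $S_y$ anticommute, then $T=\kappa_xS_x+i\kappa_yS_y$ has
\begin{equation}
T^\dagger T=(\kappa_x^2+\kappa_y^2)\id+2\kappa_x\kappa_y\,iS_xS_y .
\end{equation}
The operator $iS_xS_y$ is Hermitian, traceless and squares to $\id$. Hence $\|T\|^2=(\kappa_x+\kappa_y)^2$. For $\kappa_x+\kappa_y>1$ this violates Eq.~\eqref{eq:noise}, and Result~\ref{R:char} applies.

\emph{Weak compatibility.} A setting with $\kappa_x=0$ has effects proportional to $\id$. It can be dilated by multiples of $\id$, so we ignore it. If at most one setting remains, the MA is JM. We may therefore assume $0<\kappa_x<1$ for all $x$. With $t_x=\sqrt{\kappa_x/(1-\kappa_x)}$, the hypothesis becomes $t_xt_y\le1$ for $x\ne y$.

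We first construct real unit vectors $u_x,v_x$ with
\begin{equation}\label{eq:vectors}
\langle u_x,v_y\rangle=-t_xt_y\qquad(x\ne y).
\end{equation}
Vectors of norm at most one suffice, since each can be completed along a new orthogonal direction. If all $t_x\le1$, take $u_x=t_xu$ and $v_x=-t_xu$ for a unit vector $u$. Otherwise, say $t_1>1$. Take unit vectors $u,v$ with $\langle u,v\rangle=-1/t_1^2$, and set
\begin{equation}
u_1=-v,\qquad v_1=-u,\qquad u_x=t_1t_xu,\qquad v_x=t_1t_xv\qquad(x\ne1).
\end{equation}
In both cases Eq.~\eqref{eq:vectors} holds.

By Eq.~\eqref{eq:odd}, $r_x=(f_x-\kappa_x)/\sqrt{\kappa_x(1-\kappa_x)}$ is a unit vector orthogonal to $1$, and every odd $h$ has $\langle h,r_x\rangle=\langle h,1\rangle/t_x$. Let $e$ be a unit vector orthogonal to all $u_x,v_x$. Define real isometries $U_x,U_x'$ from $L^2(p_x)$ into a common space by
\begin{equation}
U_x1=U_x'1=e,\qquad U_xr_x=u_x,\qquad U_x'r_x=v_x ,
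\end{equation}
with each isometry sending the orthogonal complement of $\{1,r_x\}$ into its own new orthogonal subspace. For odd $h,h'$ and $x\ne y$,
\begin{equation}\label{eq:orth}
\langle U_xh,U_y'h'\rangle=\langle h,1\rangle\langle h',1\rangle\Big(1+\frac{\langle u_x,v_y\rangle}{t_xt_y}\Big)=0 .
\end{equation}

Complexify the common space. Let $1_w$ be the indicator of $w$, and let $\Pi_{w|x}$ project onto $U_x1_w$, with $\Pi_{w|x}=0$ if $p_x(w)=0$. Add to one of these the projector onto the complement of the range of $U_x$. The result is a projective measurement with $\Pi_{w|x}e=U_x1_w$, so $\bra e\Pi_{w|x}\ket e=p_x(w)$. Set
\begin{equation}
V=\id\otimes\ket e,\qquad P_{a|x}=\sum_{s=\pm1}\frac{\id+sS_x}{2}\otimes\Pi_{sa|x},
\end{equation}
and define $\vec Q$ likewise from $U_x'$. Both MAs compress to $\vec M$. With $h_a^\pm=(1_a\pm1_{-a})/2$, we have
\begin{equation}
P_{a|x}V=\id\otimes\ket{U_xh_a^+}+S_x\otimes\ket{U_xh_a^-},
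\end{equation}
and similarly for $Q_{b|y}V$. Thus $V^\dagger P_{a|x}Q_{b|y}V$ is a real linear combination of $\id$, $S_x$, $S_y$ and $S_xS_y$. For $x\ne y$ the last coefficient vanishes by Eq.~\eqref{eq:orth}, and for $x=y$ we have $S_xS_y=\id$. The operator is therefore Hermitian, which is the commutator condition in Eq.~\eqref{eq:wc}.\hfill$\square$

\section*{Appendix E: Proof of Result 5}
\noindent\emph{Proof.---}Let $(M,B)$ be weakly compatible. Let $\{P_a\}$ be the dilation of $M$ from $\vec P$, and let $Q$ be the binary observable dilating $B$ from $\vec Q$. The operators $G_a=V^\dagger P_aQV$ are Hermitian and sum to $B$.

The polar decomposition $\sqrt{P_a}V=U_a\sqrt{M_a}$ gives $G_a=\sqrt{M_a}\,U_a^\dagger\sqrt{P_a}\,QV$. Since $G_a$ is Hermitian, it is supported on the support of $M_a$. Hence $H_a=M_a^{-1/2}G_aM_a^{-1/2}$ is Hermitian and obeys $H_a\sqrt{M_a}=U_a^\dagger\sqrt{P_a}\,QV$. It follows that
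\begin{equation}\label{eq:lift}
\sum_a\sqrt{M_a}H_a\sqrt{M_a}=B,\qquad\sum_a\sqrt{M_a}H_a^2\sqrt{M_a}\le\sum_aV^\dagger QP_aQV\le\id .
\end{equation}
This is a measurement version of the variance-dominating lift of Ref.~\cite{ZhuWang}.

Let $H_a'$ be $H_a$ with its eigenvalues clipped to $[-1,1]$. The effects $\sqrt{M_a}(\id\pm H_a')\sqrt{M_a}/2$ form a joint POVM for $M$ and $B'=\sum_a\sqrt{M_a}H_a'\sqrt{M_a}$. Since $|t|-1\le t^2/4$ for real $t$, we have $\pm(H_a-H_a')\le H_a^2/4$. Equation~\eqref{eq:lift} then gives $\|B-B'\|\le1/4$.

For $\gamma=3/4$ and $\eta=1/2$ we have $\kappa_Z+\kappa_X=\gamma+\eta^2=1$, so the device is weakly compatible by Result~\ref{R:threshold}. By Eq.~\eqref{eq:lossy}, every $B'$ compatible with the lossy $Z$ has
\begin{equation}
\|\eta X-B'\|\ge\tfrac12\tr[X(\eta X-B')]\ge\eta+\gamma-1=\tfrac14 .
\end{equation}
Thus $\Delta=1/4$. By Result~\ref{R:nogo}, every pair obtained from copies of this device is weakly compatible, and so has $\Delta\le1/4$.\hfill$\square$

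\section*{Appendix F: Proof of Result 6}
\noindent\emph{Proof.---}(a) Restrict to the support of $\rho$ and put $r=(\rho^{1/2})^{\otimes n}$. A filter $\{\mathcal F_\lambda\}$ of the trusted party, followed by wirings, gives an assemblage proportional to $\sum_\lambda\mathcal F_\lambda(rW^\lambda_{c|z}(\vec B)r)$. Since $r$ is invertible, the relation $\EE_\lambda^\dagger\propto\mathcal F_\lambda(r\,\cdot\,r)$ matches steering protocols with protocols on $\vec B$, up to a common positive factor.

Under this correspondence, the steering-equivalent observables of the output are the effective MA~\eqref{eq:eff}. So $\vec B$ is distillable if $\vec\sigma$ is. Conversely, a deterministic protocol producing $(\eta X,\eta Z)$ has $J=\id$, and the corresponding steering protocol outputs $\{(\id\pm\eta X)/4,(\id\pm\eta Z)/4\}$. The remaining claims follow from Results~\ref{R:binary} and~\ref{R:threshold}, because $\vec\sigma$ is steerable exactly when $\vec B$ is incompatible~\cite{Uola}.

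(b) Take a deterministic protocol, with instrument $\{\EE_\lambda\}$, that produces $(\eta X,\eta Z)$ from $n$ copies of $\Lambda^\dagger(\vec M)$. Apply the instrument and then $\Lambda^{\otimes n}$ to half of a Bell pair. Call the other half $R$, and let $O$ consist of the channel outputs and $\lambda$. Measuring $W^\lambda(\vec M)$ on $O$ predicts the result of $X$ or $Z$ on $R$ with error probability $(1-\eta)/2$.

The uncertainty relation $H(X|O)+H(Z|O)\ge1+H(R|O)$~\cite{Berta}, together with data processing and Fano's inequality, gives
\begin{equation}
H(R|O)\le2h_2\Big(\frac{1-\eta}2\Big)-1,
\end{equation}
where $h_2$ is the binary entropy. This is negative for $\eta$ close to one. Since $\lambda$ is classical, the conditional entropy is negative for some value of $\lambda$. By concavity, it is then negative for $(\mathrm{id}\otimes\Lambda^{\otimes n})(\Xi)$ with some pure state $\Xi$. So $\Lambda^{\otimes n}$ has positive coherent information, and $\Lambda$ has positive quantum capacity~\cite{Devetak}.

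If $(\mathrm{id}\otimes\Lambda)(\rho)$ violates CHSH with output observables $A,B$, then $\Lambda^\dagger(A)$ and $\Lambda^\dagger(B)$ are incompatible~\cite{Wolf}. They are distillable by Result~\ref{R:binary}.

(c) Write the state as $(\mathrm{id}\otimes\Lambda)(\Psi)$, where $\Psi$ is a minimal purification of the first party's reduced state. The proof of (b) provides $n$ and $\Xi$. Since $\Psi$ has full Schmidt rank, a filter of the first party converts $\Psi^{\otimes n}$ into $\Xi$ with nonzero probability. That party announces the successful blocks. These have positive coherent information, so the hashing inequality~\cite{DW} gives a positive one-way rate. Exchanging the parties gives the other direction.\hfill$\square$

\twocolumngrid
\end{document}
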